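# A short proof of product set growth in mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr proved a dichotomy for the growth of finite symmetric subsets of groups that virtually embed in a mapping class group. We give a short proof based on one elementary counting lemma. It constructs neither pseudo-Anosov elements nor free subgroups. Since it uses only positive words, it also removes the symmetry hypothesis.

## 1. Introduction

Let $S$ be an oriented surface of finite type, possibly disconnected. Its mapping class group $\mathrm{Mod}(S)$ fixes the boundary pointwise and may permute punctures. For a subset $U$ of a group, write $U^n=\{u_1\cdots u_n:u_i\in U\}$.

**Theorem.** *Let $G$ be a group with a finite index subgroup that embeds in $\mathrm{Mod}(S)$. There are $\alpha,\beta>0$ such that every finite nonempty $U\subset G$ satisfies at least one of the following.*

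1. *The group $\langle U\rangle$ has a finite index subgroup with infinite centre.*
2. *$|U^n|\ge(\alpha|U|)^{\beta n}$ for every $n\ge1$.*

**Previous work.** For symmetric $U$ this is the main theorem of Kerr [K]. Hers is the only proof I know of. It rests on four substantial results:

- Ivanov's theorem that infinite irreducible subgroups contain pseudo-Anosov elements [I];
- Mangahas's theorem that such an element can be found with uniformly bounded word length [M2];
- Fujiwara's construction, from a short loxodromic element, of a free subgroup with short generators and rank proportional to $|U|$ [F];
- Delzant and Steenbock's product theorem for hyperbolic groups [DS], for surfaces of low complexity.

Wan and Yang [WY] obtained a related result using actions on products of hyperbolic spaces. They note that it is unclear whether their exceptional case agrees with Kerr's, and they record the removal of symmetry from her theorem as an open question. Fioravanti and Kerr [FK] removed symmetry for virtual subgroups of right-angled Artin groups.

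**What is new.** The proof below uses none of these four results. It starts from an *arbitrary* nontrivial element of $U$, takes its axis or one of its supporting subsurfaces, and counts translates. Lemma 1 converts that count directly into growth. This lemma and the resulting proof are new, and so, to my knowledge, is the non-symmetric case of the Theorem.

The cited facts are stated in Section 3. None concerns growth or word length. All of them already underlie the earlier proof, apart from Ramsey's theorem and Bowditch's geodesic axes, which we use to avoid quasi-geodesic constants.

Some ideas are borrowed. Using Behrstock's inequality to make ping-pong sets disjoint comes from Mangahas [M1]. Treating axes and subsurfaces by the same inequality comes from Bestvina, Bromberg and Fujiwara [BBF]. The routine reduction in Section 5 follows Kerr's outline, and is proved here in full.

**Notation.** Put $U^{\le k}=\{1\}\cup U\cup\dots\cup U^k$. Since $|U^n|$ is submultiplicative,
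$$\omega(U):=\lim_n|U^n|^{1/n}=\inf_n|U^n|^{1/n}.$$
So conclusion 2 says exactly that $\omega(U)\ge(\alpha|U|)^\beta$. Passing to a homomorphic image does not increase $\omega$. Also $|U^{\le kn}|\le(kn+1)|U^{kn}|$, so
$$T\subset U^{\le k}\quad\Longrightarrow\quad\omega(T)\le\omega(U)^k.\tag{1}$$

## 2. The counting lemma

A *distance* on a set $\Omega$ is a symmetric function $\rho:\Omega\times\Omega\to[0,\infty)$ satisfying the triangle inequality. We do not require $\rho(x,x)=0$.

**Lemma 1.** *Let a group act on a set $\Omega$, and let $\rho$ be a distance on $\Omega$, not necessarily invariant. Let $f,w_1,\dots,w_N$ be group elements, let $x_1,\dots,x_N\in\Omega$, and let $\theta\ge0$. Put $\rho_i(x,y)=\rho(w_i^{-1}x,w_i^{-1}y)$. Suppose that for every $x\in\Omega$:*

- **(B)** *$\min\{\rho_i(x,x_j),\rho_j(x,x_i)\}\le\theta$ whenever $i\ne j$;*
- **(T)** *$\rho(x,fx)>6\theta$ and $\rho(x,f^2x)>6\theta$.*

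*Then $T=\{w_if^e:1\le i\le N,\ 0\le e\le2\}$ satisfies $\omega(T)\ge\frac13N^{1/4}$.*

The picture to keep in mind is a tree with marked vertices $x_i$, where $\rho_i$ measures the angle seen from $x_i$. We choose many marked vertices, none of which is a branch point of their convex hull. At each of them, one of three "rotations" sends a given point away from the hull.

*Proof.* **Step 1: choosing indices.** Call $i$ a *centre* of a triple $\{a,b,c\}$ of other indices if $x_a,x_b,x_c$ are pairwise more than $2\theta$ apart for $\rho_i$.

A triple has at most one centre. Indeed, suppose $i\ne j$ are both centres. At most one of the three points has $\rho_i(\cdot,x_j)\le\theta$, and at most one has $\rho_j(\cdot,x_i)\le\theta$. A remaining point violates (B).

Call a set of four indices *bad* if it consists of a triple and its centre. There are at most $N^3/6$ bad sets. Let $s=\lceil N^{1/4}\rceil$. We claim that some set $I$ of $s$ indices contains no bad set. This is trivial if $s\le3$. If $s\ge4$, then $N>(s-1)^4>s^4/6$, so the expected number of bad sets in a uniformly random $I$ is at most
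$$\frac{N^3}{6}\Big(\frac sN\Big)^4<1.$$
Fix such an $I$.

**Step 2: disjoint targets.** For $i\in I$ put
$$P_i=\{x\in\Omega:\rho_i(x,x_j)>\theta\text{ for all }j\in I\setminus\{i\}\}.$$
These sets are pairwise disjoint by (B).

Take a maximal $J\subset I\setminus\{i\}$ such that the points $x_j$, $j\in J$, are pairwise more than $2\theta$ apart for $\rho_i$. By Step 1, $|J|\le2$. By maximality, every point outside $P_i$ is within $\rho_i$-distance $3\theta$ of some $x_j$ with $j\in J$. Hence, of any three points outside $P_i$, two are within $\rho_i$-distance $6\theta$. By (T) we conclude:

> For every $x\in\Omega$ and $i\in I$, one of $w_ix,\ w_ifx,\ w_if^2x$ lies in $P_i$.

**Step 3: counting.** Let $F\subset\Omega$ be finite and $i\in I$. One of the three bijections $w_if^e$ sends at least a third of $F$ into $P_i$, so $|TF\cap P_i|\ge|F|/3$. Summing over $I$ gives $|TF|\ge s|F|/3$. Iterating from a single point gives $|T^n|\ge(s/3)^n$. ∎

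## 3. Standard facts

In this section and the next, $\Sigma$ is a connected surface without boundary, of genus $g_\Sigma$ with $p_\Sigma$ punctures, and $\xi=\xi(\Sigma)=3g_\Sigma-3+p_\Sigma$. Constants depend only on $\Sigma$ and are taken to be positive integers unless stated otherwise.

Curves are essential, non-peripheral and simple, and multicurves are nonempty. A *domain* is a connected essential subsurface other than a pair of pants; annuli about curves are allowed. All are considered up to isotopy. Two domains *overlap* if they are neither disjoint nor nested.

### (A) Cutting

The kernel $\Gamma(\Sigma)$ of the action of $\mathrm{Mod}(\Sigma)$ on $H_1(\Sigma;\mathbb Z/3)$ is torsion-free.

Suppose $\chi(\Sigma)<0$ and $H\le\Gamma(\Sigma)$ preserves a multicurve $\sigma$. Then $H$ fixes each curve of $\sigma$ and each component of $\Sigma\setminus\sigma$, and its image in the mapping class group of each component is torsion-free [I, Chapter 1]. An element of $H$ that is trivial on every component is a product of Dehn twists about curves of $\sigma$ [FM, Proposition 3.20], so it is central in $H$.

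### (B) Filling

Let $\xi\ge2$. For a finite nonempty set $C$ of curves, let $C^\perp$ be the set of curves having zero intersection with every member of $C$. It consists of the set $\partial C$ of essential boundary curves of the subsurface filled by $C$, together with all curves in the complementary non-annular domains $W$. We use three elementary consequences.

- **(B1)** If $C^\perp\neq\emptyset$, its members that cross no other member form a multicurve, namely $\partial C$.
- **(B2)** A strictly monotone chain of sets $C^\perp$ has at most $2\xi$ terms. Indeed, the integer $|\partial C|+2\sum_W\xi(W)$ lies in $[0,2\xi-1]$ and increases strictly with $C^\perp$. Compare [M2, §2.3].
- **(B3)** If $C^\perp=\emptyset$, then $C$ fills $\Sigma$ and has finite stabiliser, by the Alexander method [FM, §2.3].

### (C) Subsurface projections

Let $\xi\ge2$. The group $\mathrm{Mod}(\Sigma)$ acts on the set of complete clean markings [MM2], and every multicurve lies in the base of some marking. For a proper domain $Y$, a marking $x$ has a nonempty projection $\pi_Y(x)$, of uniformly bounded diameter, to the curve graph of $Y$. The function
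$$d_Y(x,y)=\operatorname{diam}(\pi_Y(x)\cup\pi_Y(y))$$
is a distance on markings, and $d_{wY}(wx,wy)=d_Y(x,y)$. There are constants $\theta_0$ and $m_0$ with the following properties.

- **(C1)** *Behrstock's inequality* [Be, Theorem 4.3]. Let $Y,Z$ overlap, and let $y,z$ be markings whose bases contain $\partial Y,\partial Z$ respectively. Then every marking $x$ satisfies
$$\min\{d_Y(x,z),d_Z(x,y)\}\le\theta_0.$$
- **(C2)** *The Masur–Minsky translation bound* ([MM1]; see [M2, §2.5] for subsurfaces). If $g$ has infinite order and is not pseudo-Anosov, there is a proper domain $Y$ such that $d_Y(x,g^{m_0n}x)\ge n$ for all markings $x$ and all $n\ge1$.

In (C2), $Y$ is a pseudo-Anosov component of a bounded pure power of $g$, or a twisting annulus if there is no such component. The sources use curves in place of some of these markings. That changes distances by a bounded amount, which we have absorbed in $\theta_0$ and $m_0$. Leininger's elementary proof of Behrstock's inequality is given in [M2, §2.5].

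### (D) Axes

Suppose $\mathrm{Mod}(\Sigma)$ is infinite. It acts on a connected graph $(X,d)$ with $\delta$-slim geodesic triangles, and the following hold.

- **(D1)** *Acylindricity.* There are $R>18\delta$ and $M$ such that, whenever $d(x,y)\ge R$, at most $M$ elements move both $x$ and $y$ by at most $60\delta$.
- **(D2)** There is $m_1$ such that, for every loxodromic $g$, the element $g^{m_1}$ translates along a bi-infinite geodesic by some length $\tau\ge1$.
- **(D3)** For loxodromic $g$, the group
$$E(g)=\{v:vg^kv^{-1}=g^l\text{ for some }k,l\ne0\}$$
is virtually cyclic.

If $\xi\ge2$, then $X$ is the curve graph and pseudo-Anosov elements are loxodromic [MM1]. Properties (D1) and (D2) are [Bo, Theorems 1.3 and 1.4].

If $\xi\le1$, then $\mathrm{Mod}(\Sigma)$ maps onto $\mathrm{PSL}_2(\mathbb Z)=\mathbb Z/2*\mathbb Z/3$ with finite kernel [FM, §2.2], and we take $X$ to be the Bass–Serre tree. Here (D1) and (D2) are immediate, and every element of infinite order is loxodromic.

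Property (D3) holds for any acylindrical action on a hyperbolic space [DGO, Lemma 6.5 and Corollary 6.6].

We need the analogue of (C1) for axes. It is well known (compare [BBF] and [F, §2]), but we include a proof because the dependence on $\tau$ matters. For a bi-infinite geodesic $A$, let $\pi_A(x)$ be the set of points of $A$ nearest to $x$. Then $\rho_A(x,y)=\operatorname{diam}(\pi_A(x)\cup\pi_A(y))$ is a distance on $X$. Put $K=18\delta+R+M$.

**Lemma 2.** *Let $h,h'\in\mathrm{Mod}(\Sigma)$ translate along geodesics $A,A'$ by the same length $\tau\ge1$. Suppose $h^k\ne(h')^{\pm k}$ for all $k\ge1$. Then for all $x\in X$, $a\in A$ and $a'\in A'$,*
$$\min\{\rho_A(x,a'),\rho_{A'}(x,a)\}\le K\tau.$$

*Proof.* Suppose $p\in\pi_A(x)$, $q\in\pi_A(y)$ and $d(p,q)>18\delta$. A point of $A$ within $2\delta$ of $[x,p]$ is within $4\delta$ of $p$, and similarly for $[y,q]$. Quadrilaterals are $2\delta$-slim, so
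$$\text{the segment }[p,q]\subset A\text{ lies within }6\delta\text{ of any geodesic }[x,y].\tag{2}$$
Applying (2) to the pairs $(x,q)$ and $(x,y)$ gives
$$d(x,p)+d(p,q)\le d(x,q)+12\delta\le d(x,y)+18\delta,$$
so $d(x,y)>d(x,A)$. Taking the contrapositive, which includes the case $x=y$, we get
$$d(x,y)\le d(x,A)\quad\Longrightarrow\quad\rho_A(x,y)\le18\delta.\tag{3}$$

Next we show that $\operatorname{diam}\pi_A(A')\le R+M\tau$. Otherwise, by (2), a segment of $A$ of length $R+M\tau$ lies within $6\delta$ of $A'$. By the triangle inequality, suitable unit speed parametrisations then satisfy $d(A(t),A'(t))\le30\delta$ for $0\le t\le R+M\tau$. Invert $h$ or $h'$ if necessary so that both translate forwards. For $t\in\{0,R\}$ and $0\le j\le M$,
$$d\big(h^jA(t),(h')^jA(t)\big)\le d\big(A(t+j\tau),A'(t+j\tau)\big)+d\big(A'(t),A(t)\big)\le60\delta.$$
By (D1), two of the $M+1$ elements $h^{-j}(h')^j$ coincide. So $h^k=(h')^k$ for some $k\ge1$, a contradiction.

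Finally, by symmetry assume $d(x,A')\le d(x,A)$, and take $y\in\pi_{A'}(x)$. By (3) and the last paragraph,
$$\rho_A(x,a')\le\rho_A(x,y)+\rho_A(y,a')\le18\delta+R+M\tau\le K\tau.\qquad∎$$

## 4. The irreducible case

**Proposition 3.** *There are real numbers $a,b>0$, depending only on $\Sigma$, with the following property. Let $U\subset\mathrm{Mod}(\Sigma)$ be finite, with $H=\langle U\rangle$ torsion-free and non-abelian. If $\xi\ge2$, assume also that $H$ preserves no multicurve. Then $\omega(U)\ge a|U|^b$.*

*Proof.* We apply Lemma 1 with $N\ge\frac12|U|^\varepsilon$ and $f,w_1,\dots,w_N\in U^{\le k}$, where $\varepsilon>0$ and $k$ depend only on $\Sigma$. This suffices, since (1) then gives $\omega(U)^{3k}\ge\frac13N^{1/4}$.

Pick any $g\in U\setminus\{1\}$. It has infinite order.

**Case 1: $g$ is loxodromic on $X$.** The group $E=E(g)\cap H$ is torsion-free and virtually cyclic, hence infinite cyclic. As $H$ is non-abelian, there is $v\in U\setminus E$. Then $E\cap vEv^{-1}=1$: a nontrivial element of the intersection would have a nontrivial power in both $\langle g\rangle$ and $v\langle g\rangle v^{-1}$, forcing $v\in E$.

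It follows that $u\mapsto(uE,uvE)$ is injective on $U$. So $U\cup Uv$ contains elements $w_1,\dots,w_N$ in distinct left cosets of $E$, with $N\ge|U|^{1/2}$.

By (D2), $h=g^{m_1}$ translates along a geodesic $A$ by some $\tau\ge1$. In Lemma 1 take
$$\Omega=X,\qquad\rho=\rho_A,\qquad x_i\in w_iA,\qquad\theta=K\tau,\qquad f=h^{6K+1}.$$
Then $\rho_i=\rho_{w_iA}$. For $i\ne j$ we have $w_i^{-1}w_j\notin E(g)$, so Lemma 2 applies to $w_ihw_i^{-1}$ and $w_jhw_j^{-1}$. This gives hypothesis (B). Hypothesis (T) holds because $f$ shifts every set $\pi_A(x)$ along $A$ by $(6K+1)\tau>6\theta$. Although $\theta$ depends on $g$, the bound $m_1(6K+1)$ on the word length of $f$ does not.

**Case 2: $g$ is not loxodromic.** Then $\xi\ge2$ and $g$ is not pseudo-Anosov. Let $Y$ be the proper domain given by (C2).

*Boundedly many short translates of $\partial Y$ fill.* Put $v_1=1$. Given $v_1,\dots,v_r$, let $C_r=v_1\partial Y\cup\dots\cup v_r\partial Y$. If possible, choose $v_{r+1}\in U\{v_1,\dots,v_r\}$ so that $C_{r+1}^\perp\subsetneq C_r^\perp$. By (B2) this process stops at some $r\le2\xi$, and $v_i\in U^{\le i-1}$ for each $i$.

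When it stops, $C_r^\perp\subset(uC_r)^\perp=uC_r^\perp$ for every $u\in U$. Equality holds, since otherwise the sets $u^nC_r^\perp$ would contradict (B2). Thus $H$ preserves $C_r^\perp$. Since $H$ preserves no multicurve, (B1) gives $C_r^\perp=\emptyset$.

*Many short translates of $Y$ overlap.* By (B3) and torsion-freeness, the map $u\mapsto(uv_1Y,\dots,uv_rY)$ is injective on $U$. So $U^{\le2\xi}Y$ contains at least $|U|^{1/(2\xi)}$ distinct domains.

These domains are homeomorphic, so none is properly nested in another, and any two overlap or are disjoint. At most $\xi$ of them are pairwise disjoint, since a multicurve has at most $\xi$ curves. Let $w_1Y,\dots,w_NY$, with $w_i\in U^{\le2\xi}$, be a largest pairwise overlapping family. The Erdős–Szekeres bound [ES] says that a graph with no clique of size $N+1$ and no independent set of size $\xi+1$ has fewer than $\binom{N+\xi}{\xi}\le(2N)^\xi$ vertices. Hence
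$$N\ge\tfrac12|U|^{1/(2\xi^2)}.$$

In Lemma 1, let $\Omega$ be the set of markings, let $x_i$ be a marking whose base contains $w_i\partial Y$, and take
$$\rho=d_Y,\qquad\theta=\theta_0,\qquad f=g^{m_0(6\theta_0+1)}.$$
Then $\rho_i=d_{w_iY}$. Hypothesis (B) is (C1), and hypothesis (T) follows from (C2). ∎

## 5. Proof of the Theorem

Cap each boundary component of $S$ with a once-punctured disc, and call the result $\hat S$. The mapping classes preserving each component of $S$ map to $\prod\mathrm{Mod}(\Sigma)$, the product being over the components $\Sigma$ of $\hat S$. The kernel is generated by boundary twists, and is central and free abelian [FM, §3.6]. So the preimage $\Gamma$ of $\prod\Gamma(\Sigma)$ is torsion-free and has finite index in $\mathrm{Mod}(S)$.

Fix a normal subgroup $G_0$ of $G$, of finite index $D$, that embeds in $\Gamma$. Let $U\subset G$ be finite and nonempty, and suppose that conclusion 1 fails. Then $H=\langle U\rangle\cap G_0$ has finite centre. As $H$ is torsion-free, its centre is trivial.

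**Step 1: passing to $H$.** This is Schreier's argument with positive words (compare [WY]). We claim that $V=H\cap U^{\le2D}$ generates $H$ and that $|V|\ge|U|/D$.

The group $Q=\langle U\rangle/H$ has order at most $D$. Being finite, it is generated as a monoid by the image of $U$. So each $q\in Q$ has a representative $t_q\in U^{\le D-1}$, with $t_1=1$. By Schreier's lemma, $H$ is generated by the elements $t_qut_{q'}^{-1}$, where $q\in Q$, $u\in U$, and $q'$ is the image of $t_qu$. Writing $z=t_{(q')^{-1}}$, we have
$$t_qut_{q'}^{-1}=(t_quz)(t_{q'}z)^{-1}\in VV^{-1}.$$
So $V$ generates $H$. Moreover, at least $|U|/D$ elements of $U$ have the same image $q$, and multiplying them by $t_{q^{-1}}$ puts them in $V$. This proves the claim.

**Step 2: passing to one piece of the surface.** In each component of $\hat S$ with negative Euler characteristic, cut along a maximal $H$-invariant multicurve, if there is one. Let $\Sigma_1,\dots,\Sigma_l$ be all the resulting components, including those left uncut. Their number is at most some $L=L(S)\ge1$, and they belong to a finite list of topological types depending only on $S$. Choose $a\le1$ and $b$ so that Proposition 3 holds for all these types.

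Let $H_j$ be the image of $H$ in $\mathrm{Mod}(\Sigma_j)$. It is torsion-free by (A). If $\xi(\Sigma_j)\ge2$, it preserves no multicurve, by maximality. Capping and cutting have central kernels, and $H$ has trivial centre, so $H$ embeds in $\prod_jH_j$.

An element of $H$ that is trivial in every non-abelian $H_j$ is central in $H$, hence trivial. So $H$ embeds in the product of the non-abelian $H_j$ alone. If $H\ne1$, the image $V_j$ of $V$ in one of these factors therefore has $|V_j|\ge|V|^{1/L}$. Proposition 3 applies to $V_j$, and $\omega(V)\ge\omega(V_j)$, so
$$\omega(V)\ge a|V|^{b/L}.$$
This also holds if $H=1$, because $a\le1$.

Combining this with (1) and Step 1,
$$\omega(U)\ge\omega(V)^{1/(2D)}\ge\Big(a\,(|U|/D)^{b/L}\Big)^{1/(2D)}=(\alpha|U|)^\beta,$$
where $\alpha=a^{L/b}/D$ and $\beta=b/(2DL)$ do not depend on $U$. Since $|U^n|\ge\omega(U)^n$ for every $n$, conclusion 2 holds. ∎
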